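\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}
\newtheorem{condition}{Condition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\elin}{e_{\rm lin}}
\newcommand{\euniv}{e_{\rm univ}}

\begin{document}
\title{Exact secrecy exponent of privacy amplification\\ by linear hash functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hayashi bounded the $L_1$ distinguishability of a key produced by
universal$_2$ hashing in terms of R\'enyi entropies. The exponent of his
bound was recently shown to be exact for fully random hash functions.
We show that linear hash functions do better. The known bound has a
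parameter $t\in[0,1/2]$. For every linear universal$_2$ ensemble, including
Toeplitz hashing, we extend it to $t\in[0,1]$ by means of the Fourier
transform of the source. The side information may be classical or quantum.
For every source with positive conditional collision entropy, the exponent
strictly increases on an interval of low rates. For uniformly random
matrices, we determine the one-shot distinguishability up to a factor
depending only on the field size, and we prove that the new exponent is
exact at all rates. For phase noise it equals Gallager's random coding
exponent, and above Gallager's critical rate no hash function can exceed it.
\end{abstract}

\section{Introduction}
Privacy amplification turns a partially secret random variable $A$ into a key
that is almost uniform and almost independent of an eavesdropper's
information $E$. The standard method applies a universal$_2$ hash function
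\cite{CW,BBCM,HILL,Renner}, and the composable measure of secrecy is the
$L_1$ distinguishability $d_1$. Hayashi \cite[Theorem 1 and Section V]{H13}
proved that a key with $M$ values satisfies
\begin{align}
\E\, d_1\le 3M^te^{\phi(t)},\qquad
e^{\phi(t)}=\sum_j\Bigl(\sum_aP^{A,E}(a,j)^{\frac1{1-t}}\Bigr)^{1-t},
\qquad 0\le t\le\tfrac12 . \label{old}
\end{align}
For independent and identically distributed (i.i.d.) sources and key rate
$R$, this gives the exponent
\begin{align}
\euniv(R):=\max_{0\le t\le1/2}\,\{-\phi(t)-tR\}. \label{euniv}
\end{align}
Dupuis \cite{Dupuis} extended the bound to quantum side information, and
Regula and Tomamichel \cite{RT} sharpened its one-shot form. Recently, Regula
and Cheng \cite{RC} and Cheng, Gao, Li and Qiu \cite{CGLQ} proved that
$\euniv(R)$ is the exact exponent of fully random hashing at all rates. Hence
no larger exponent follows from the universal$_2$ condition alone.

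The hash functions used in practice, such as the Toeplitz construction in
\cite{H13}, are linear over a finite field, and these converses do not cover
them. This paper shows that for linear hash functions the restriction
$t\le1/2$ can be removed. For a classical source on $\cA=\F_q^k$, with Fourier
transform $\hat P(\xi,j)$ in the variable $a$, the bound continues as
\begin{align}
\E\, d_1\le 2M^te^{\phi(t)},\qquad
e^{\phi(t)}=\sum_j\Bigl(\frac1{|\cA|}\sum_\xi|\hat P(\xi,j)|^{1/t}\Bigr)^{t},
\qquad \tfrac12\le t\le1 . \label{new}
\end{align}
The two expressions for $\phi$ agree at $t=1/2$. The resulting exponent is
\begin{align}
\elin(R):=\max_{0\le t\le1}\,\{-\phi(t)-tR\}. \label{elin}
\end{align}

Section \ref{s2} defines $\phi$ for quantum side information and introduces
a one-shot quantity $K_M$. Section \ref{s3} contains the main results. Every
linear universal$_2$ ensemble satisfies
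$\E\,d_1\le2K_M\le2M^te^{\phi(t)}$ for $0\le t\le1$ (Theorem \ref{t1}).
A uniformly random matrix satisfies $\E\,d_1\ge K_M/(8q)$
(Theorem \ref{t2}), and its exponent is exactly $\elin(R)$
(Theorem \ref{t3}).

In Section \ref{s4}, we show that $\elin(R)>\euniv(R)$ on an interval of low
rates whenever $\euniv(0)>0$ (Theorem \ref{t4}). For phase noise, we also
find the best exponent over all functions in a range of rates that includes
rates where fully random hashing is strictly suboptimal
(Theorem \ref{t5}). Section \ref{s5} treats public communication. Two lemmas
are proved in the appendices.

\subsection*{Relation with previous papers}
The closest work is \cite{RC}. It characterizes $\E\,d_1$ up to a constant
factor for ensembles in which any $i\le4$ distinct inputs collide with
probability exactly $M^{1-i}$. The characterization uses tests with a
quadratic constraint, and the converse adapts a truncation argument of
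Haagerup and Musat \cite{HM}. We use both ideas. Under a random matrix,
however, the corners of a parallelogram collide with probability $M^{-2}$
instead of $M^{-3}$. This leads to an additional constraint, on the Fourier
transform of the test. Our main tasks are to show that this constraint
captures the whole effect of linearity and to evaluate it asymptotically.

It is known that the exponents of universal$_2$ hashing can be exceeded in
particular cases. The paper \cite{CGLQ} exhibits a strongly universal$_2$
ensemble whose exponent exceeds that of fully random hashing. Watanabe
\cite{Wat} obtained expurgated exponents of the leaked mutual information for
uniform bits observed through an erasure or binary symmetric channel. In the
latter case, his result and Pinsker's inequality already show that suitably
chosen codes attain the exponent of (\ref{new}); see Example \ref{ex1}.
Theorems \ref{t1}--\ref{t3} hold for every source, need no expurgation, and
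include a matching converse.

Fourier analysis is a standard tool for linear extractors and code smoothing
\cite{FS,DDRT}, and R\'enyi divergence bounds for linear hashing are given in
\cite{PB}. Lemma \ref{l2} is a form of the dual universality of Tsurumaru and
Hayashi \cite{TH}. The use of H\"older's inequality with a reference state
follows \cite{Renner,Dupuis}.

\section{Preliminaries}\label{s2}
Let $\cA=\F_q^k$ and $N:=|\cA|$. Any finite alphabet can be embedded in such a
space by adding letters of probability zero. A \emph{family} is a collection
$x=(x_a)_{a\in\cA}$ of operators on Eve's space, which has finite dimension
$d_E$. A \emph{source} is a family $\rho$ of positive semidefinite operators
such that $\rho_E:=\sum_a\rho_a$ has trace one. By restricting to its support,
we assume that $\rho_E$ is invertible. A classical source has diagonal
$\rho_a$ with entries $P^{A,E}(a,j)$. For a function $f$ from $\cA$ to a set of
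size $M$, Eve's distinguishability is
\begin{align*}
d_1(f|\rho):=\sum_b\Bigl\|\sum_{a:f(a)=b}\rho_a-\frac{\rho_E}{M}\Bigr\|_1 .
\end{align*}
Here $\|\cdot\|_p$ is the Schatten norm. We write $\|\cdot\|$ for the operator
norm and $|B|:=(B^\dagger B)^{1/2}$. Logarithms are natural.

Besides H\"older's inequality, we use the Cauchy--Schwarz inequality
\begin{align}
\Bigl\|\sum_iB_iC_i\Bigr\|\le
\Bigl\|\sum_iB_iB_i^\dagger\Bigr\|^{1/2}
\Bigl\|\sum_iC_i^\dagger C_i\Bigr\|^{1/2}, \label{CS}
\end{align}
which also holds with expectations in place of sums, and the
Araki--Lieb--Thirring inequality \cite{Araki}
\begin{align}
\Tr(B^{1/2}CB^{1/2})^r\le\Tr B^rC^r\qquad(B,C\ge0,\ r\ge1). \label{ALT}
\end{align}

Fix a nontrivial additive character $\chi$ of $\F_q$, and define
\begin{align*}
\hat x_\xi:=\sum_a\chi(\xi\cdot a)\,x_a\quad(\xi\in\cA),\qquad
\langle y,x\rangle:=\sum_a\Tr y_a^\dagger x_a .
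\end{align*}
Parseval's identity gives
$\sum_\xi\hat y_\xi^\dagger\hat x_\xi=N\sum_ay_a^\dagger x_a$ and
$\sum_\xi\hat y_\xi\hat y_\xi^\dagger=N\sum_ay_ay_a^\dagger$.

For $0\le s\le1/2$ and $p:=1/(1-s)$, put
\begin{align}
[x]_s:=\inf_\sigma\Bigl(\sum_a
\|\sigma^{-s/2}x_a\sigma^{-s/2}\|_p^p\Bigr)^{1/p}, \label{norm}
\end{align}
where $\sigma$ ranges over the invertible density operators. This is a version
of Pisier's vector-valued Schatten norm \cite{Pisier}. Product states show
that $[x^{\otimes n}]_s\le[x]_s^n$. We define
\begin{align}
\phi(t):=\begin{cases}
\log[\rho]_t & (0\le t\le1/2),\\
\log[\hat\rho]_{1-t}-t\log N & (1/2\le t\le1).
\end{cases}\label{phi}
\end{align}
The two cases agree at $t=1/2$ by Parseval's identity. In the first case,
$\phi(t)=-tH_{1/(1-t)}(A|E)$, where $H_\alpha(A|E)$ is the optimized
sandwiched R\'enyi conditional entropy. Thus (\ref{euniv}) is the exponent of
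\cite{Dupuis,RC,CGLQ}. Subsection \ref{s4b} shows that (\ref{phi}) reduces to
the formulas in (\ref{old}) and (\ref{new}) for classical sources.

For a real number $M>0$, let $\cT(M)$ be the set of families $y$ such that
\begin{enumerate}
\item[(T1)] $\|y_a\|\le1$ for all $a$;
\item[(T2)] $\sum_ay_a^\dagger y_a\le MI$ and $\sum_ay_ay_a^\dagger\le MI$;
\item[(T3)] $\|\hat y_\xi\|\le M$ for all $\xi$.
\end{enumerate}
This set is compact and convex, and it is invariant under adjoints and under
multiplication by a phase. We define
\begin{align*}
K_M(x):=\max_{y\in\cT(M)}|\langle y,x\rangle| .
\end{align*}
Conditions (T1) and (T2) correspond to the tests of \cite{RC}. Condition (T3)
is the one that reflects linearity.

\begin{lem}\label{l1}
The following hold for all families $x,x'$.
\begin{enumerate}
\item[(i)] $K_M(x)\le K_{M'}(x)\le(M'/M)K_M(x)$ for $M\le M'$.
\item[(ii)] $K_{MM'}(x\otimes x')\ge K_M(x)K_{M'}(x')$.
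\item[(iii)] $K_M(x)=(M/N)K_{N/M}(\hat x)$.
\item[(iv)] $K_M(x)\le M^s[x]_s$ for $0\le s\le1/2$.
\item[(v)] $K_N(x)=\sum_a\|x_a\|_1=[x]_0$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
Part (i) follows from $(M/M')\cT(M')\subset\cT(M)\subset\cT(M')$. Part (ii)
holds because the three constraints are multiplicative under tensor products.

For (iii), put $w:=\hat y/M$, so that $\hat w_a=(N/M)y_{-a}$. Conditions
(T1), (T2), (T3) for $(y,M)$ are equivalent to (T3), (T2), (T1), respectively,
for $(w,N/M)$. Moreover $\langle y,x\rangle=(M/N)\langle w,\hat x\rangle$.

Part (iv) for $s=0$ follows from (T1). For $s>0$, let $r:=1/s\ge2$ and
$y\in\cT(M)$. Write $y_a=|y_a^\dagger|^{1/2}U_a|y_a|^{1/2}$ with $U_a$ unitary.
H\"older's inequality, (\ref{ALT}) and (T1) give
\begin{align*}
\|\sigma^{s/2}y_a\sigma^{s/2}\|_r^r
&\le\|\sigma^{s/2}|y_a^\dagger|\sigma^{s/2}\|_r^{r/2}\,
\|\sigma^{s/2}|y_a|\sigma^{s/2}\|_r^{r/2}\\
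&\le(\Tr\sigma|y_a^\dagger|^r)^{1/2}(\Tr\sigma|y_a|^r)^{1/2}
\le\tfrac12\Tr\sigma(y_ay_a^\dagger+y_a^\dagger y_a).
\end{align*}
By (T2), the sum over $a$ is at most $M$. Since
$\langle y,x\rangle=\langle\sigma^{s/2}y\sigma^{s/2},
\sigma^{-s/2}x\sigma^{-s/2}\rangle$, H\"older's inequality with exponents
$r$ and $p$ proves (iv).

For (v), take $y_a$ to be the unitary in a polar decomposition of $x_a$.
\end{IEEEproof}

\section{Secret key generation without communication}\label{s3}
\subsection{Linear universal$_2$ hash functions: Direct part}
Let $\bX$ be a random $m\times k$ matrix over $\F_q$, where $m\ge1$. We put
$M:=q^m$ and $f_\bX(a):=\bX a$.

\begin{condition}[Linear universal$_2$]\label{c1}
$\Pr\{\bX a=0\}\le1/M$ for every $a\ne0$.
\end{condition}

Uniformly random matrices and random Toeplitz matrices satisfy this condition.
So does the concatenation of a Toeplitz matrix and the identity used in
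\cite{H13}.

\begin{thm}\label{t1}
Under Condition \ref{c1}, every source satisfies
\begin{align*}
\E\,d_1(f_\bX|\rho)\le2K_M(\rho)\le2M^te^{\phi(t)}\qquad(0\le t\le1).
\end{align*}
\end{thm}

To prove it, let $b$ be uniform on $\F_q^m$ and independent of $\bX$. With $u$
ranging over $\F_q^m$, define
\begin{align}
\delta_a&:=M\,1\{\bX a=b\}-1=\sum_{u\ne0}\chi(-u\cdot b)\,
\chi(\bX^Tu\cdot a),\label{delta}\\
Z(x)&:=\sum_a\delta_ax_a=\sum_{u\ne0}\chi(-u\cdot b)\,\hat x_{\bX^Tu}.
\label{Z}
\end{align}
Then $\E\,d_1(f_\bX|\rho)=\E\|Z(\rho)\|_1$. We also put
$\mu(\xi):=\sum_{u\ne0}\Pr\{\bX^Tu=\xi\}$.

\begin{lem}\label{l2}
Under Condition \ref{c1}, $N\mu(\xi)\le2(M-1)$ for all $\xi$. If $\bX$ is
uniform, then $N\mu(\xi)=M-1$.
\end{lem}
\begin{IEEEproof}
Let $g(a):=M\Pr\{\bX a=0\}-1=\sum_\xi\mu(\xi)\chi(\xi\cdot a)$. We have
$g(0)=M-1$ and $g(a)\le0$ for $a\ne0$. Fourier inversion gives
\begin{align*}
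N\mu(\xi)\le\sum_a|g(a)|=2g(0)-\sum_ag(a)=2(M-1)-N\mu(0)\le2(M-1).
\end{align*}
If $\bX$ is uniform, then $\bX^Tu$ is uniform for each $u\ne0$.
\end{IEEEproof}

\begin{lem}\label{l3}
Let $S$ be a Hermitian operator depending on $(\bX,b)$, and put
$S^\sharp_a:=\E[\delta_aS]$. Then $\E\Tr SZ(x)=\langle S^\sharp,x\rangle$, and
\begin{align}
S^\sharp_a&=\E[S\mid\bX a=b]-\E S,\label{sa}\\
\widehat{S^\sharp}_\xi&=N\sum_{u\ne0}
\E\bigl[\chi(-u\cdot b)\,1\{\bX^Tu=-\xi\}\,S\bigr],\label{sb}\\
\sum_a(S^\sharp_a)^2&\le N\bigl(\max_\xi\mu(\xi)\bigr)\,\E S^2.\label{sc}
\end{align}
\end{lem}
\begin{IEEEproof}
The identities follow from (\ref{delta}) and $\Pr\{\bX a=b\}=1/M$. For
(\ref{sc}), fix a vector $v$ and put $v_a:=S_a^\sharp v$. Averaging (\ref{Z})
over $b$ and using Parseval's identity, we obtain
\begin{align*}
\E\Bigl\|\sum_a\delta_av_a\Bigr\|^2=\sum_\xi\mu(\xi)\|\hat v_\xi\|^2
\le N(\max\mu)\sum_a\|v_a\|^2 .
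\end{align*}
Since $\sum_a\|v_a\|^2=\E\langle\sum_a\delta_av_a,Sv\rangle$, the
Cauchy--Schwarz inequality yields
$\sum_a\|v_a\|^2\le N(\max\mu)\,\E\|Sv\|^2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{t1}]
Let $S$ be the sign of the Hermitian operator $Z(\rho)$. Then $\|S\|\le1$ and
$\E\,d_1(f_\bX|\rho)=\langle S^\sharp,\rho\rangle$. Lemmas \ref{l2} and
\ref{l3} give
\begin{align*}
\|S_a^\sharp\|\le2,\qquad \sum_a(S_a^\sharp)^2\le2MI,\qquad
\|\widehat{S^\sharp}_\xi\|\le N\mu(-\xi)\le2M .
\end{align*}
Hence $S^\sharp/2\in\cT(M)$, which proves the first inequality. For $t\le1/2$,
the second inequality is Lemma \ref{l1}(iv). For $t\ge1/2$, parts (iii) and
(iv) give
\begin{align*}
K_M(\rho)=\frac MNK_{N/M}(\hat\rho)\le\Bigl(\frac MN\Bigr)^t[\hat\rho]_{1-t}
=M^te^{\phi(t)} .
\end{align*}
\end{IEEEproof}

\begin{rem}\label{r1}
Expurgation extends the range further if only one good matrix is needed. For
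$t\ge1$, put $e^{\phi(t)}:=(N^{-1}\sum_\xi\|\hat\rho_\xi\|_1^{1/t})^t$. By
(\ref{Z}),
$d_1(f_\bX|\rho)^{1/t}\le\sum_{u\ne0}\|\hat\rho_{\bX^Tu}\|_1^{1/t}$.
Taking expectations and using Lemma \ref{l2}, we find a matrix in the ensemble
with $d_1\le(2M)^te^{\phi(t)}$.
\end{rem}

\subsection{Uniformly random matrices: Converse part}
The first inequality of Theorem \ref{t1} is tight up to a factor that does not
depend on the source, on $k$, or on $m$.

\begin{thm}\label{t2}
If $\bX$ is uniform on the $m\times k$ matrices over $\F_q$, then every source
satisfies
\begin{align*}
\frac1{8q}K_M(\rho)\le\E\,d_1(f_\bX|\rho)\le2K_M(\rho).
\end{align*}
\end{thm}

The proof needs the following moment bounds, which are shown in Appendix
\ref{aA}.

\begin{lem}\label{l4}
Let $\bX$ be uniform, let $y\in\cT(M)$ be Hermitian, and put $W:=Z(y)/M$. For
all $a,\xi\in\cA$ and $u\ne0$,
\begin{align*}
\E W^2\le I,\qquad \E[W^2\mid\bX a=b]\le qI,\qquad
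\E[W^2\mid\bX^Tu=\xi]\le qI,\qquad \E W^4\le4q^2I .
\end{align*}
\end{lem}

\begin{IEEEproof}[Proof of Theorem \ref{t2}]
Only the lower bound remains. Write $K:=K_M(\rho)$. Multiplying a maximizer by
a phase and taking its Hermitian part, we obtain a Hermitian $y\in\cT(M)$ with
$\langle y,\rho\rangle=K$. Put $W:=Z(y)/M$. Since
$\E\,\delta_a\delta_{a'}=(M-1)1\{a=a'\}$,
\begin{align}
\E\Tr WZ(\rho)=\frac{M-1}MK\ge\frac K2 .\label{pair}
\end{align}
Let $W'$ be obtained by truncating the eigenvalues of $W$ to $[-2q,2q]$, and
put $V:=W-W'$. The scalar inequality $|\lambda|-2q\le\lambda^2/(8q)$ gives
\begin{align*}
|V|\le\frac{W^2}{8q},\qquad V^2\le\frac{W^4}{64q^2}.
\end{align*}
We claim that $4V^\sharp\in\cT(M)$. By (\ref{CS}),
$\|\E\,\zeta V\|\le\|\E|V|\|$ for any random scalar $\zeta$ of modulus one, and
the same holds for conditional expectations. Therefore Lemmas \ref{l2},
\ref{l3} and \ref{l4} give
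\begin{align*}
\|V_a^\sharp\|\le\frac{q+1}{8q}\le\frac14,\qquad
\sum_a(V_a^\sharp)^2\le M\,\E V^2\le\frac M{16}I,\qquad
\|\widehat{V^\sharp}_\xi\|\le(M-1)\frac q{8q}\le\frac M4 .
\end{align*}
In the last bound, we used $\Pr\{\bX^Tu=-\xi\}=1/N$ to write (\ref{sb}) as a
sum of $M-1$ conditional expectations. This proves the claim. By
(\ref{pair}),
\begin{align*}
\frac K2\le\E\Tr W'Z(\rho)+\langle V^\sharp,\rho\rangle
\le2q\,\E\|Z(\rho)\|_1+\frac K4 ,
\end{align*}
which is the desired bound.
\end{IEEEproof}

\subsection{Asymptotic evaluation}
We now consider the i.i.d. source $\rho^{\otimes n}$ on $\cA^n=\F_q^{kn}$. The
key sizes are $M_n=q^{m_n}$, where $m_n\ge1$ and $\frac1n\log M_n\to R$.

\begin{thm}\label{t3}
The function $\phi$ is convex and continuous on $[0,1]$. For every $R\ge0$,
every sequence of ensembles $\bX_n$ obeying Condition \ref{c1} satisfies
\begin{align*}
\liminf_{n\to\infty}\frac{-1}n\log\E\,d_1(f_{\bX_n}|\rho^{\otimes n})
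\ge\elin(R).
\end{align*}
For uniformly random matrices, the limit exists and equals $\elin(R)$.
\end{thm}

The next lemma shows that Lemma \ref{l1}(iv) is tight for tensor powers, up to
a polynomial factor, at a suitable value of $M$. It is proved in Appendix
\ref{aB}. For $x=\rho$, the stationarity equation (\ref{fix}) is familiar from
the theory of sandwiched R\'enyi quantities \cite{HT}. We also need it for
$\hat\rho$, whose members are not positive.

\begin{lem}\label{l5}
Let $x$ be $\rho$ or $\hat\rho$, let $0<s\le1/2$, and put $p:=1/(1-s)$.
\begin{enumerate}
\item[(i)] The infimum in (\ref{norm}) is attained. An invertible state
$\sigma$ attains it if and only if, for some scalar $c$,
\begin{align}
\sum_a|\sigma^{-s/2}x_a\sigma^{-s/2}|^p=c\,\sigma .\label{fix}
\end{align}
In this case $c=[x]_s^p$.
\item[(ii)] Put $J_n:=(n+1)^{d_E(N+2)}$. For every $n$ there is $L>0$ such that
\begin{align}
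K_L(x^{\otimes2n})\ge J_n^{-2}L^s[x]_s^{2n}.\label{tens}
\end{align}
\end{enumerate}
\end{lem}

By Lemma \ref{l1}(v), inequality (\ref{tens}) also holds for $s=0$, with
$L=N^{2n}$.

\begin{IEEEproof}[Proof of Theorem \ref{t3}]
By Lemma \ref{l1}(ii) and Fekete's lemma, for every real $R$,
\begin{align*}
\kappa(R):=\lim_{n\to\infty}\frac1n\log K_{e^{nR}}(\rho^{\otimes n})
=\sup_n\frac1n\log K_{e^{nR}}(\rho^{\otimes n}).
\end{align*}
Parts (i) and (v) of Lemma \ref{l1} show that $\kappa$ is finite,
nondecreasing and $1$-Lipschitz. Part (ii) gives
$2\kappa(\frac{R+R'}2)\ge\kappa(R)+\kappa(R')$. Hence $\kappa$ is concave, and
its supergradients lie in $[0,1]$. We claim that
\begin{align}
\sup_{R\in\mathbb R}\{\kappa(R)-tR\}=\phi(t)\qquad(0\le t\le1).\label{leg}
\end{align}

The second inequality in Theorem \ref{t1} was proved for every real $M>0$.
Together with $[x^{\otimes n}]_s\le[x]_s^n$, it gives ``$\le$'' in
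(\ref{leg}). For the opposite direction, we show that for each $n$ there is
$M>0$ with
\begin{align}
K_M(\rho^{\otimes2n})\ge J_n^{-2}M^te^{2n\phi(t)}.\label{goodM}
\end{align}
For $t\le1/2$, this is (\ref{tens}) with $x=\rho$ and $s=t$. For $t>1/2$, apply
(\ref{tens}) with $x=\hat\rho$ and $s=1-t$, and put $M:=N^{2n}/L$. Lemma
\ref{l1}(iii) then gives
\begin{align*}
K_M(\rho^{\otimes2n})=L^{-1}K_L(\hat\rho^{\otimes2n})
\ge J_n^{-2}L^{-t}[\hat\rho]_{1-t}^{2n}=J_n^{-2}M^te^{2n\phi(t)} .
\end{align*}
At $R=\frac1{2n}\log M$, inequality (\ref{goodM}) implies
$\kappa(R)-tR\ge\phi(t)-\frac1n\log J_n$. Letting $n\to\infty$ proves
(\ref{leg}).

Thus $\phi$ is finite and is a supremum of affine functions, so it is convex
and continuous on $[0,1]$. Given $R$, choose a supergradient $t$ of $\kappa$ at
$R$. The supremum in (\ref{leg}) is then attained at $R$. Consequently
\begin{align*}
\kappa(R)=\min_{0\le t\le1}\{\phi(t)+tR\}=-\elin(R).
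\end{align*}
By Lemma \ref{l1}(i), $\frac1n\log K_{M_n}(\rho^{\otimes n})\to\kappa(R)$.
Theorems \ref{t1} and \ref{t2} complete the proof.
\end{IEEEproof}

\section{Comparison with existing bounds}\label{s4}
\subsection{General case}
Let $-R_0$ be the right derivative of $\phi$ at $t=1/2$. Note that
$\euniv(0)>0$ is equivalent to $H_2(A|E)>0$. Indeed, since $H_\alpha(A|E)\ge0$
for classical $A$, we have $\phi\le0$ on $[0,1/2]$. As $\phi$ is convex,
$\phi(0)=0$ and, by (\ref{leg}) and $\kappa(0)\le\phi(1/2)$, the only way to
have $\phi(1/2)=0$ is $\phi\equiv0$: in the proof below, the bound
$\|\hat\rho_\xi\|_1\le\beta_\xi$ shows $\phi(1)\le\phi(1/2)$, and a convex
function with $\phi(0)=\phi(1/2)=0\ge\phi(1)$ vanishes on $[0,1]$.

\begin{thm}\label{t4}
If $H_2(A|E)>0$, then $R_0>0$ and
\begin{align*}
\euniv(R)<\elin(R)\le2\euniv(R)\quad(0\le R<R_0),\qquad
\elin(R)=\euniv(R)\quad(R\ge R_0).
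\end{align*}
\end{thm}
\begin{IEEEproof}
Let $\sigma$ attain $[\hat\rho]_{1/2}$, and put
$\beta_\xi:=\|\sigma^{-1/4}\hat\rho_\xi\sigma^{-1/4}\|_2$. H\"older's
inequality gives $\|\hat\rho_\xi\|_1\le\beta_\xi$. In particular
$\beta_0\ge\|\rho_E\|_1=1$. On the other hand,
$N^{-1}\sum_\xi\beta_\xi^2=e^{2\phi(1/2)}=e^{-H_2(A|E)}<1$. Hence $\beta_\xi$ is
not constant, and
\begin{align*}
e^{\phi(1)}\le\frac1N\sum_\xi\beta_\xi
<\Bigl(\frac1N\sum_\xi\beta_\xi^2\Bigr)^{1/2}=e^{\phi(1/2)} .
\end{align*}
Convexity gives $R_0\ge2(\phi(1/2)-\phi(1))>0$.

The function $\gamma(t):=-\phi(t)-tR$ is concave, and its right derivative at
$1/2$ is $R_0-R$. Its maximum on $[0,1]$ therefore exceeds its maximum on
$[0,1/2]$ exactly when $R<R_0$. Finally, $\gamma(0)=0$ implies
$\gamma(t)\le2t\gamma(1/2)\le2\euniv(R)$ for $t\ge1/2$.
\end{IEEEproof}

By \cite{RC,CGLQ}, the exponent of fully random hashing is exactly
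$\euniv(R)$ for $R>0$. So for $0<R<R_0$, every linear universal$_2$ ensemble
is exponentially more secure than fully random hashing.

\subsection{Classical case}\label{s4b}
Suppose that $x_a$ is diagonal with entries $x(a,j)$. The diagonal state with
entries proportional to $(\sum_a|x(a,j)|^p)^{1/p}$ solves (\ref{fix}).
Hence
\begin{align*}
[x]_s=\sum_j\Bigl(\sum_a|x(a,j)|^p\Bigr)^{1/p}.
\end{align*}
Taking $x=\rho$ and $x=\hat\rho$ gives the formulas in (\ref{old}) and
(\ref{new}).

\begin{example}\label{ex1}
Let $A$ be a bit with distribution $(1-\epsilon,\epsilon)$, with no side
information. Then
\begin{align*}
\phi(t)=t\log\frac{1+|1-2\epsilon|^{1/t}}2\qquad(t\ge1/2).
\end{align*}
For $\epsilon=0.2$, the value used in the figures of \cite{H13}, we have
$R_0\approx0.115$. At $R=0$ the exponent increases from $0.193$ to $0.223$.

The same $\phi$ describes a uniform bit observed through a binary symmetric
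channel with crossover probability $\epsilon$. For this source, half of the
expurgated exponent in \cite{Wat} equals $\sup_{t\ge1/2}\{-\phi(t)-tR\}$, with
$\phi$ extended as in Remark \ref{r1}. Theorem \ref{t3} shows that the ensemble
average attains exactly the part $t\le1$ of this curve.
\end{example}

\subsection{Phase noise}
Let $Q$ be a nonuniform distribution on $\cA$ with full support, and put
\begin{align}
\rho_a:=\frac1N|\psi_a\rangle\langle\psi_a|,\qquad
|\psi_a\rangle:=\sum_{j\in\cA}\sqrt{Q(j)}\,\chi(a\cdot j)|j\rangle .
\label{phase}
\end{align}
This is Eve's information when she holds the environment of a channel with
phase error distribution $Q$, a basic case in quantum key distribution. We have
\begin{align*}
\rho_E=\operatorname{diag}Q,\qquad
\hat\rho_\xi=\sum_j\sqrt{Q(j)Q(j+\xi)}\,|j\rangle\langle j+\xi| .
\end{align*}
Define $\Sigma_t:=\sum_jQ(j)^{1/(1+t)}$ and $Q_t:=Q^{1/(1+t)}/\Sigma_t$. Take
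$\sigma=\operatorname{diag}Q_t$, and put $c_j:=Q_t(j)^{-s/2}Q(j)^{1/2}$.

For $x=\rho$ and $s=t$, the left side of (\ref{fix}) is
$N^{1-p}(\sum_jc_j^2)^{p-1}\operatorname{diag}(c_j^2)$, and
$c_j^2=\Sigma_t^{1+t}Q_t(j)$. For $x=\hat\rho$ and $s=1-t$, it is
$(\sum_jc_j^p)\operatorname{diag}(c_j^p)$, and
$c_j^p=\Sigma_t^{(1+p)/2}Q_t(j)$. So (\ref{fix}) holds in both cases. Lemma
\ref{l5} and the continuity of $\phi$ give the single formula
\begin{align*}
\phi(t)=(1+t)\log\Sigma_t-t\log N\qquad(0\le t\le1).
\end{align*}
Thus $\elin(R)$ is Gallager's random coding exponent \cite{Gal} for the
additive channel with noise $Q$. The usual argument through phase error
correction \cite{TH} loses a square root and gives half of this value.
Differentiation gives $R_0=\log N-H(Q_{1/2})$, where $H$ is the Shannon entropy.

For this source we can also bound the performance of arbitrary functions.
A converse of the same form is known for the purified distance \cite{LYH}.
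We give a direct proof.

\begin{thm}\label{t5}
For the source (\ref{phase}) and $\log N-H(Q_1)\le R\le\log N-H(Q)$,
\begin{align*}
\lim_{n\to\infty}\frac{-1}n\log\min_fd_1(f|\rho^{\otimes n})=\elin(R),
\end{align*}
where $f$ ranges over all functions from $\cA^n$ to a set of size $M_n$. Every
sequence of linear universal$_2$ ensembles has exactly this exponent.
\end{thm}
\begin{IEEEproof}
By Theorem \ref{t3}, it suffices to bound $d_1$ from below for every $f$. Let
$T\subset\cA^n$ be a type class. On the span of $\{|j\rangle:j\in T\}$, the
operator $\rho_E^{\otimes n}$ is the scalar $Q^n(T)/|T|$. The operator
$\omega_b:=\sum_{a:f(a)=b}(\rho^{\otimes n})_a$ has rank at most $|f^{-1}(b)|$.
Its kernel therefore meets this span in dimension at least $|T|-|f^{-1}(b)|$.
Testing $\rho_E^{\otimes n}/M_n-\omega_b$ with the projection onto the
intersection, and summing over $b$, we obtain
\begin{align}
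d_1(f|\rho^{\otimes n})\ge Q^n(T)\Bigl(1-\frac{N^n}{M_n|T|}\Bigr).\label{rank}
\end{align}
The entropy $H(Q_t)$ is continuous and strictly increasing in $t$. Choose
$t\in[0,1]$ with $R=\log N-H(Q_t)$, and let $t'>t$. Take types converging to
$Q_{t'}$. By the standard estimates for type classes \cite{CK},
$M_n|T|/N^n\to\infty$ and $Q^n(T)=e^{-nD(Q_{t'}\|Q)+o(n)}$, where $D$ is the
relative entropy. Letting $t'\downarrow t$, we see from (\ref{rank}) that the
exponent is at most
\begin{align*}
D(Q_t\|Q)=tH(Q_t)-(1+t)\log\Sigma_t=-\phi(t)-tR\le\elin(R).
\end{align*}
\end{IEEEproof}

\begin{example}
For $N=2$ and phase error probability $0.05$, we have
$\log N-H(Q)\approx0.495$, $R_0\approx0.320$ and $\log N-H(Q_1)\approx0.212$.
Between the last two rates, Toeplitz hashing has the best exponent among all
functions, and fully random hashing does not. At $R=0$, the exponent increases
from $\euniv\approx0.201$ to $\elin\approx0.331$.
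\end{example}

\section{Secret key generation with public communication}\label{s5}
Suppose that Alice publishes a syndrome $\Gamma A$, so that Bob can recover $A$
from his own data. Here $\Gamma$ is a fixed $l\times k$ matrix, and we put
$M':=q^l$. Eve's information is now
$\rho^\Gamma_a:=\rho_a\otimes|\Gamma a\rangle\langle\Gamma a|$. The following
theorem keeps the full range of $t$, with $\phi$ computed from the original
source.

\begin{thm}\label{t6}
Under Condition \ref{c1},
\begin{align*}
\E\,d_1(f_\bX|\rho^\Gamma)\le2K_{MM'}(\rho)\le2(MM')^te^{\phi(t)}
\qquad(0\le t\le1).
\end{align*}
\end{thm}
\begin{IEEEproof}
The proof of the first inequality in Theorem \ref{t1} does not use the
invertibility of $\rho_E$. So it suffices to show
$K_M(\rho^\Gamma)\le K_{MM'}(\rho)$. Given $y'\in\cT(M)$ on the enlarged space,
put $y_a:=\langle\Gamma a|y'_a|\Gamma a\rangle$. Then
$\langle y,\rho\rangle=\langle y',\rho^\Gamma\rangle$ and $\|y_a\|\le1$. With
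$c$ and $w$ ranging over $\F_q^l$,
\begin{align*}
\sum_ay_a^\dagger y_a\le\sum_c\langle c|\sum_ay_a'^\dagger y'_a|c\rangle
\le MM'I,\qquad
\hat y_\xi=\frac1{M'}\sum_{c,w}\chi(-w\cdot c)\,
\langle c|\widehat{y'}_{\xi+\Gamma^Tw}|c\rangle .
\end{align*}
The same bound holds for $\sum_ay_ay_a^\dagger$, and the second formula gives
$\|\hat y_\xi\|\le MM'$. Hence $y\in\cT(MM')$.
\end{IEEEproof}

In the i.i.d. case with key rate $R$ and syndrome rate $R'$, the exponent is
therefore at least $\elin(R+R')$, for any choice of linear error correcting
code.

\section{Discussion}
For linear universal$_2$ hash functions, we have extended the bound of
\cite{H13} from $t\in[0,1/2]$ to $t\in[0,1]$. The new exponent is strictly
larger than that of fully random hashing below the rate $R_0$. It is also the
largest exponent that Condition \ref{c1} can guarantee, because uniformly
random matrices attain it exactly. The two halves of $\phi$ are exchanged by
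the Fourier symmetry of Lemma \ref{l1}(iii).

Two questions remain open. Our general converse uses the independence
properties of a uniformly random matrix, so outside the setting of Theorem
\ref{t5} we do not know whether Toeplitz hashing can exceed $\elin(R)$. We have
also not determined the best exponent over all functions for a general source.

\appendices
\section{Proof of Lemma \ref{l4}}\label{aA}
Put $Y_u:=\chi(-u\cdot b)\,\hat y_{\bX^Tu}$, so that
$W=M^{-1}\sum_{u\ne0}Y_u$. Since $y$ is Hermitian, $Y_u^\dagger=Y_{-u}$. For
$u\ne0$, conditions (T2) and (T3) and Parseval's identity give
\begin{align}
\|Y_u\|\le M,\qquad
\E Y_u^\dagger Y_u=\E Y_uY_u^\dagger=\sum_ay_a^2\le MI .\label{Yu}
\end{align}
If $u_1,\dots,u_r$ are linearly independent, the pairs
$(\bX^Tu_i,u_i\cdot b)$ are independent and uniform.

\emph{Second moments.} Averaging over $b$ gives
\begin{align}
\E_bW^2=M^{-2}\sum_{u'\ne0}|\hat y_{\bX^Tu'}|^2 .\label{Eb}
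\end{align}
Hence $\E W^2\le I$. Now condition on $\bX^Tu=\xi$. The $q-1$ nonzero multiples
of $u$ contribute at most $(q-1)I$ to (\ref{Eb}), by (T3). For every other
$u'$, the vector $\bX^Tu'$ is still uniform, so these terms contribute at most
$I$ in total. Thus $\E[W^2\mid\bX^Tu=\xi]\le qI$.

Next, condition on $\bX a=b$. The matrix $\bX$ is still uniform. We have
$\delta_a=M-1$ and $\delta_{a+c}=M\,1\{\bX c=0\}-1$ for $c\ne0$. The latter
variables have mean zero. The covariance of $\delta_{a+c}$ and $\delta_{a+c'}$
is $M-1$ if $c$ and $c'$ are proportional, and zero otherwise. With $\ell$
ranging over the one-dimensional subspaces of $\cA$,
\begin{align*}
\E[W^2\mid\bX a=b]
&=\frac{(M-1)^2}{M^2}y_a^2+\frac{M-1}{M^2}\sum_\ell
\Bigl(\sum_{c\in\ell\setminus\{0\}}y_{a+c}\Bigr)^2\\
&\le I+\frac{q-1}M\sum_{c\ne0}y_{a+c}^2\le qI .
\end{align*}

\emph{Fourth moment.} For each one-dimensional subspace $\ell$ of $\F_q^m$,
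put $W_\ell:=M^{-1}\sum_{u\in\ell\setminus\{0\}}Y_u$. These operators are
Hermitian, pairwise independent and of mean zero, and $\|W_\ell\|\le q-1$. Write
\begin{align*}
W^2=B_1+B_2,\qquad B_1:=\sum_\ell W_\ell^2,\qquad
B_2:=M^{-2}\sum_{(u_1,u_2)}Y_{u_1}Y_{u_2},
\end{align*}
where the last sum runs over linearly independent pairs. Both $B_1$ and $B_2$
are Hermitian, and $\E B_1=\E W^2\le I$. Pairwise independence gives
\begin{align*}
\E B_1^2\le(\E B_1)^2+\sum_\ell\E W_\ell^4\le\bigl(1+(q-1)^2\bigr)I .
\end{align*}
The operator $M^4\,\E B_2^2$ is the sum of
$\E\,Y_{u_1}Y_{u_2}Y_{u_3}Y_{u_4}$ over independent pairs $(u_1,u_2)$ and
$(u_3,u_4)$. Averaging over $b$ removes all terms except those with
$u_1+u_2+u_3+u_4=0$. There are two cases.
\begin{enumerate}
\item The vectors $u_1,u_2,u_3$ are linearly independent. Expanding the four
Fourier transforms shows that the term equals $\sum_ay_a^4$, whose norm is at
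most $M$. There are at most $M^3$ such terms.
\item The vector $u_3$ lies in the span of $u_1$ and $u_2$. By independence
and (\ref{Yu}), both $\E\,Y_{u_1}Y_{u_2}Y_{u_2}^\dagger Y_{u_1}^\dagger$ and
$\E\,Y_{u_4}^\dagger Y_{u_3}^\dagger Y_{u_3}Y_{u_4}$ are at most $M^2I$. By
(\ref{CS}), the term has norm at most $M^2$. There are at most $q^2M^2$ such
terms.
\end{enumerate}
Hence $\E B_2^2\le(1+q^2)I$, and
\begin{align*}
\E W^4\le2\,\E B_1^2+2\,\E B_2^2\le(4q^2-4q+6)I\le4q^2I .
\end{align*}

\section{Proof of Lemma \ref{l5}}\label{aB}
We use two properties of $x$. First, $x_a^\dagger=x_{\varepsilon a}$, where
$\varepsilon=1$ for $\rho$ and $\varepsilon=-1$ for $\hat\rho$. Second, the
operators $x_a$ have no common kernel, because $\rho_E=\hat\rho_0$ is
invertible. Put
\begin{align*}
z_a:=\sigma^{-s/2}x_a\sigma^{-s/2},\qquad F(\sigma):=\sum_a\|z_a\|_p^p .
\end{align*}
The first property gives $\sum_a|z_a|^p=\sum_a|z_a^\dagger|^p$.

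\emph{Step 1: A minimizer exists and satisfies (\ref{fix}).}
If $v$ is a unit eigenvector of $\sigma$ with eigenvalue $\eta$, then
$\|z_av\|\ge\eta^{-s/2}\|x_av\|$. By the second property, $\max_a\|x_av\|$ is
bounded away from zero on unit vectors. So $F(\sigma)\to\infty$ as $\sigma$
approaches a singular state, and a minimizer $\sigma$ exists.

For a Hermitian $\Delta$ and a real $\theta$, put
$G:=e^{\theta\Delta}\sigma^{-s/2}$ and $\tau:=(G^\dagger G)^{-1/s}$. Then
$\tau^{-s/2}=|G|$, and unitary invariance gives
\begin{align}
F(\tau/\Tr\tau)=(\Tr\tau)^{sp}\sum_a
\|e^{\theta\Delta}z_ae^{\theta\Delta}\|_p^p .\label{pert}
\end{align}
We have
\begin{align*}
\Tr\tau=\Tr(e^{\theta\Delta}\sigma^{-s}e^{\theta\Delta})^{-1/s}
=1-\frac{2\theta}s\Tr\Delta\sigma+o(\theta).
\end{align*}
For $p>1$, the function $\|z\|_p^p$ is differentiable. Its derivative at
$z=U|z|$ in the direction $z'$ is
$p\operatorname{Re}\Tr|z|^{p-1}U^\dagger z'$. For $z'=\Delta z+z\Delta$, this
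equals $p\Tr\Delta(|z^\dagger|^p+|z|^p)$. The derivative of (\ref{pert})
vanishes at $\theta=0$, so
\begin{align*}
-2pF(\sigma)\Tr\Delta\sigma+2p\Tr\Delta\sum_a|z_a|^p=0 .
\end{align*}
As $\Delta$ is arbitrary, (\ref{fix}) follows.

\emph{Step 2: Construction of a test.}
Now let $\sigma$ be any solution of (\ref{fix}). Taking traces gives
$c=F(\sigma)$. By rescaling $x$, we may assume $c=1$. In this step, $a$ ranges
over $\cA^n$, and $x_a$ and $z_a$ denote the corresponding tensor products. Then
\begin{align}
\sum_a|z_a|^p=\sum_a|z_a^\dagger|^p=\sigma^{\otimes n}.\label{fixn}
\end{align}
Let $P_\alpha$ be the spectral projection of $\sigma^{\otimes n}$ for the
eigenvalue $\alpha$. Write $z_a=U_a|z_a|$ with $U_a$ unitary, and let
$\Pi_{a,\lambda}$ be the spectral projection of $|z_a|$ for $\lambda>0$. There
are at most $(n+1)^{d_E}$ values of $\alpha$. Over all $a$, there are at most
$(n+1)^{Nd_E}$ values of $\lambda$.

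Put $v_a^{\lambda\alpha\beta}:=P_\alpha U_a\Pi_{a,\lambda}P_\beta$. Since
$z_a=\sum_{\alpha,\beta}(\alpha\beta)^{-s/2}P_\alpha x_aP_\beta$,
\begin{align*}
1=\sum_a\Tr|z_a|^p
=\sum_\lambda\lambda^{p-1}\sum_a\Tr(U_a\Pi_{a,\lambda})^\dagger z_a
=\sum_{\lambda,\alpha,\beta}\lambda^{p-1}(\alpha\beta)^{-s/2}
\langle v^{\lambda\alpha\beta},x^{\otimes n}\rangle .
\end{align*}
The last sum has at most $J_n$ terms, so one of them has modulus at least
$1/J_n$. Fix this term, call its family $v$, and put
$L_1:=\alpha\lambda^{-p}$ and $L_2:=\beta\lambda^{-p}$. Since $sp=p-1$,
\begin{align}
|\langle v,x^{\otimes n}\rangle|\ge J_n^{-1}(L_1L_2)^{s/2}.\label{big}
\end{align}
Write $v_a=B_aC_a$ with the contractions
$B_a:=P_\alpha U_a\Pi_{a,\lambda}$ and $C_a:=\Pi_{a,\lambda}P_\beta$. We have
$\Pi_{a,\lambda}\le\lambda^{-p}|z_a|^p$ and
$U_a\Pi_{a,\lambda}U_a^\dagger\le\lambda^{-p}|z_a^\dagger|^p$. So (\ref{fixn})
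gives $\sum_aB_aB_a^\dagger\le L_1I$ and $\sum_aC_a^\dagger C_a\le L_2I$.
Together with (\ref{CS}), this yields
\begin{align}
\|v_a\|\le1,\qquad\sum_av_av_a^\dagger\le L_1I,\qquad
\sum_av_a^\dagger v_a\le L_2I,\qquad\|\hat v_\xi\|\le\sqrt{L_1L_2}.\label{vb}
\end{align}

\emph{Step 3: Balancing $L_1$ and $L_2$.}
Put $v'_a:=v_{\varepsilon a}^\dagger$. This family satisfies (\ref{vb}) with
$L_1$ and $L_2$ exchanged, and $\langle v',x^{\otimes n}\rangle$ is the complex
conjugate of $\langle v,x^{\otimes n}\rangle$. Hence $v\otimes v'\in\cT(L)$ for
$L:=L_1L_2$, and (\ref{big}) gives
\begin{align}
K_L(x^{\otimes2n})\ge J_n^{-2}L^s .\label{fin}
\end{align}
Comparison with Lemma \ref{l1}(iv) shows that $[x]_s^{2n}\ge J_n^{-2}$ for all
$n$, so $[x]_s\ge1$. On the other hand, $[x]_s^p\le F(\sigma)=1$. Thus every
solution of (\ref{fix}) is a minimizer, which completes part (i). Since
$[x]_s=1$, inequality (\ref{fin}) is part (ii).

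\end{document}
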